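\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\tr{\operatorname{tr}}
\def\m{\mathfrak{m}}

\begin{document}
\title{A direct splitting of reflexive modules over Arf rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dao's theorem that the indecomposable reflexive
modules over a complete reduced Arf ring are the local rings infinitely near
to it. The successive blow-ups of the ring, suitably rescaled, form a
descending chain of ideals. Any value of a linear form that lies as high as
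possible in this chain splits an infinitely near local ring off the module,
by an explicit formula. We also reprove the characterization of Arf rings by
self-duality of reflexive modules.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a semi-local, equidimensional Cohen--Macaulay ring of dimension
one. Dao, Maitra and Sridhar \cite{DMS} asked when the reflexive $R$-modules
can be classified, and when only finitely many of them are indecomposable.
Arf rings provide a large class with a complete answer. In Lipman's
formulation \cite{Lip}, $R$ is \emph{Arf} if every integrally closed ideal $I$
containing a nonzerodivisor satisfies $I^2=xI$ for some $x\in I$. The answer
involves the local rings \emph{infinitely near} to $R$, which are the
localizations at maximal ideals of the rings
$R=A_0\subseteq A_1\subseteq\cdots$ obtained by successive blow-ups of the
Jacobson radical. Our aim is a simpler proof of the following result.

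\begin{theoremx}[{Dao \cite[Theorem A]{Dao}}]\label{thA}
Let $R$ be a reduced semi-local Arf ring of dimension one, complete with
respect to its Jacobson radical. An $R$-module is indecomposable and reflexive
if and only if it is isomorphic to a local ring infinitely near to $R$.
\end{theoremx}

We know of three earlier approaches. Dao shows that a reflexive module without
projective summands is a module over $A_1$. He then proves that $A_1$ is
self-dual, deduces that reflexivity over $R$ and over $A_1$ agree, and repeats
the argument over $A_1$, which is Arf by a theorem of Lipman. (Endo and Goto
\cite{EG} study this change of rings more generally.) Isobe and Kumashiro
\cite{IK} and Dao and Lindo \cite{DL} first prove that regular trace ideals of
an Arf ring are integrally closed, and then split the trace ideal off the
module. The decomposition in \cite{IK} is for modules of positive rank when the
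normalization is local. The one in \cite{DL} needs a regular trace ideal and
the existence of principal reductions. Both express the summands as integrally
closed ideals, so a further step is needed to reach infinitely near rings.

The proof given here has two steps. First, the rings $A_n$ can be rescaled to
ideals
\[
R=c_0A_0\supseteq c_1A_1\supseteq c_2A_2\supseteq\cdots
\]
with zero intersection, each being the Jacobson radical of $A_n$ times the
previous ideal $c_nA_n$. Second, given a nonzero reflexive module $M$, take the
last ideal $c_nA_n$ that contains all the values $f(u)$, for
$f\in\Hom_R(M,R)$ and $u\in M$. Some $f(u)/c_n$ is then a unit in a local
factor $B$ of $A_n$, and this one pair $(f,u)$ splits $B$ off $M$.

All modules and duals are taken over $R$, so reflexivity is never transferred
to another ring. The trace ideal of $M$ need not be regular, stable or
integrally closed, so ranks and residue fields play no role. The only fact
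about Arf rings that we use is their definition.

Exchanging $f$ and $u$ shows that $B$ also splits off the dual of $M$. This
leads to a short proof of the second main result of \cite{Dao}.

\begin{theoremx}[{Dao \cite[Theorem B]{Dao}}]\label{thB}
Let $R$ be a semi-local, equidimensional Cohen--Macaulay ring of dimension one
whose completion at the Jacobson radical is reduced. The following are
equivalent:
\begin{enumerate}
\item $R$ is Arf.
\item $M\cong\Hom_R(M,R)$ for every reflexive $R$-module $M$.
\end{enumerate}
\end{theoremx}

The ingredients have precedents. The relation between blow-ups and integrally
closed ideals goes back to Arf \cite{Arf} and Lipman \cite[Lemma 2.3]{Lip}, and
the ideals $c_nA_n$ are products of radicals of the kind studied by Isobe
\cite{I1}. The use of linear forms to make an overring act on a reflexive
module goes back to Bass \cite[\S7]{Bass}. Dividing linear forms by a generator
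of a stable ideal in order to find a summand is the device of
\cite[Proposition 3.4]{IK} and \cite[Theorem 5.1]{DL}, where that ideal is the
trace of the module. Our contribution is to replace the trace by a member of
one fixed chain, which makes both the study of trace ideals and the change of
rings unnecessary.

Section~\ref{prelim} fixes notation and proves one elementary lemma.
Section~\ref{proofs} proves Theorems~\ref{thA} and~\ref{thB}, and
Section~\ref{examples} contains remarks and examples.

\section{Notation and preliminary results}\label{prelim}

Throughout, $R$ is a semi-local, equidimensional Cohen--Macaulay ring of
dimension one, $Q$ is its total ring of fractions, and $\overline R$ is its
integral closure in $Q$. Modules are finitely generated. We put
$M^*=\Hom_R(M,R)$, and call $M$ reflexive if the evaluation map $M\to M^{**}$
is bijective. The trace $\tr M$ is the ideal generated by all $f(u)$ with
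$f\in M^*$ and $u\in M$.

A \emph{regular} element is a nonzerodivisor, and a regular ideal is one
containing such an element. A fractional ideal is a finitely generated
$R$-submodule of $Q$ containing a regular element. For fractional ideals $X,Y$
we identify $\Hom_R(X,Y)$ with $Y:X=\{z\in Q\mid zX\subseteq Y\}$. The
determinant trick gives $X:X\subseteq\overline R$.

The blow-ups of $R$ are defined by
\[
A_0=R,\qquad A_{n+1}=\bigcup_{k>0}\,(J_n^k:J_n^k),
\]
where $J_n$ is the Jacobson radical of $A_n$. They are subrings of
$\overline R$, finite over $R$. By integrality, $J_0\subseteq J_n$ and $J_n$
lies in the Jacobson radical of $\overline R$.

We use two standard facts about complete rings. If $R$ is complete, every
module-finite commutative $R$-algebra is the product of its localizations at
maximal ideals \cite[Corollary 7.6]{Eis}. So the local rings infinitely near to
$R$ are exactly the local factors of the $A_n$. If $R$ is complete and reduced,
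then $\overline R$ is finite over $R$ (apply \cite[Theorem 4.3.4]{SH} modulo
each minimal prime).

The following lemma is essentially known; see \cite[Lemma 3.1]{I1} and the
proof of \cite[Theorem 3.5]{IK}.

\begin{lem}\label{closed}
Let $I$ be a regular integrally closed ideal of $R$ and let $S=I:I$.
\begin{enumerate}
\item If $z\in\overline R$ and $zI\subseteq R$, then $z\in S$.
\item $S$ is a reflexive $R$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y\in I$. Multiplying a monic equation of degree $k$ for $z$ by $y^k$
shows that $zy\in R$ is integral over $I$. Hence $zy\in I$.

(2) Put $L=R:S$, so that $I\subseteq L$ and $LS=L$. Let $z\in R:L$. Then
$zLS\subseteq R$, so $zL\subseteq L$ and $z\in\overline R$. Also
$zI\subseteq R$, so $z\in S$ by (1). Thus $R:(R:S)=S$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

We begin by placing the blow-ups inside $R$.

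\begin{lem}\label{chain}
Let $R$ be Arf. There are regular elements $c_0=1,c_1,c_2,\dots$ of $R$ such
that, for every $n$, $c_nA_n$ is an integrally closed ideal of $R$ and
\[
c_{n+1}A_{n+1}=c_nJ_n.
\]
If $R$ is complete and reduced, then $\bigcap_n c_nA_n=0$.
\end{lem}

\begin{proof}
Suppose $c=c_n$ has been found, and write $A=A_n$ and $J=J_n$. Then
$cJ\subseteq cA$ is a regular ideal of $R$, and we claim it is integrally
closed. If $y\in R$ is integral over $cJ$, then $y=ca$ with $a\in A$, since
$cA$ is integrally closed. Dividing an equation of integral dependence of
degree $k$ by $c^k$ gives $a^k\in J$. So $a\in J$, as claimed.

Since $R$ is Arf, $(cJ)^2=(cx)(cJ)$ for some $x\in J$. Thus $J^2=xJ$ and $x$ is
regular. As $J^k=x^{k-1}J$ for all $k>0$, we get $A_{n+1}=J:J=x^{-1}J$, and
$c_{n+1}=cx$ has the required properties.

Finally, $c_{n+1}A_{n+1}=J_n\cdot c_nA_n$, so $c_nA_n$ lies in the $n$th power
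of the Jacobson radical of $\overline R$. If $R$ is complete and reduced, then
$\overline R$ is Noetherian and Krull's intersection theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $M$ be indecomposable and reflexive. Then $\tr M\neq0$, so by
Lemma~\ref{chain} there is an $n$ such that, with $c=c_n$,
\[
\tr M\subseteq cA_n\subseteq R
\qquad\text{and}\qquad
\tr M\not\subseteq cJ_n.
\]
Choose $f\in M^*$ and $u\in M$ with $f(u)/c\notin J_n$. Then $f(u)/c$ is a unit
in some local factor $B=eA_n$ of $A_n$, where $e$ is idempotent. Take $b\in B$
with $bf(u)/c=e$, and define $R$-linear maps
\[
B\xrightarrow{\ \iota\ }M^{**}=M\xrightarrow{\ \pi\ }B,
\qquad
\iota(s)=\bigl(g\mapsto s\,g(u)\bigr),
\qquad
\pi(m)=b\,f(m)/c .
\]
They are well defined because $s\,g(u)\in cA_n\subseteq R$ and
$f(m)/c\in A_n$. Since
\[
\pi\iota(s)=b\,s\,f(u)/c=s,
\]
$B$ is a direct summand of $M$. Hence $M\cong B$.

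Conversely, let $B=eA_n$ be a local factor of some $A_n$, and put $c=c_n$. By
Lemmas~\ref{closed}(2) and~\ref{chain}, the ring $A_n=cA_n:cA_n$ is a reflexive
$R$-module, and so is its summand $B$. If $h\in\End_R(B)$ and $s\in B$, then
$cs\in R$, so $c\,h(s)=h(cs\cdot e)=cs\,h(e)$ and $h(s)=s\,h(e)$. Thus
$\End_R(B)=B$ is local, and $B$ is indecomposable.
\end{proof}

This completes the classification. We turn to self-duality.

\begin{cor}\label{selfdual}
Over a complete reduced Arf ring, $M\cong M^*$ for every reflexive module $M$.
\end{cor}

\begin{proof}
We may assume that $M$ is indecomposable. Then so is $M^*$, because dualizing
is an additive involution on reflexive modules. In the notation of the first
half of the preceding proof, the maps
\[
B\to M^*,\quad s\mapsto sf,
\qquad\qquad
M^*\to B,\quad g\mapsto b\,g(u)/c
\]
also compose to the identity of $B$. So $M^*\cong B\cong M$.
\end{proof}

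\begin{proof}[Proof of Theorem~\ref{thB}]
$(1)\Rightarrow(2)$. The completion $\widehat R$ is Arf
\cite[Corollary 2.7]{Lip}. Indeed, a regular integrally closed ideal $I'$ of
$\widehat R$ is open, so it is extended from the regular integrally closed
ideal $I=I'\cap R$, and the equation $I^2=xI$ extends to $I'$.

Let $M$ be reflexive. Completion commutes with $\Hom$, so
Corollary~\ref{selfdual} gives $\widehat M\cong\widehat{M^*}$. Approximate this
isomorphism and its inverse modulo $J_0$ by maps $M\to M^*$ and $M^*\to M$.
Both are surjective by Nakayama's lemma. Their composite is a surjective
endomorphism of $M$, hence bijective, and so $M\cong M^*$.

$(2)\Rightarrow(1)$. Let $I$ be a regular integrally closed ideal and $S=I:I$.
By Lemma~\ref{closed}(2) and the hypothesis, $R:S=cS$ for a unit $c$ of $Q$.
Since $I\subseteq R:S$, the set $K=c^{-1}I$ is a regular ideal of $S$. Put
$T=K(S:K)$, so that $K\subseteq T\subseteq S$.

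Suppose $T\neq S$, and pick a regular element $t\in T$. The proper ideal $T/tS$
of the Artinian ring $S/tS$ has nonzero annihilator. Hence there is
$z\in Q\setminus S$ with $zT\subseteq S$. Then $z(S:K)\subseteq S:K$, so
$z\in\overline R$. Moreover $zI=czK\subseteq cS\subseteq R$. Now
Lemma~\ref{closed}(1) gives $z\in S$, a contradiction.

So $K$ is an invertible ideal of the semi-local ring $S$, and is therefore
principal. Hence $I=xS$ for some $x\in I$, and $I^2=xI$.
\end{proof}

\section{Further remarks and examples}\label{examples}

\begin{rem}
In Theorem~\ref{thA} the chain $(A_n)$ stabilizes, since $\overline R$ is finite
over $R$. So there are only finitely many indecomposable reflexive modules up
to isomorphism.
\end{rem}

\begin{rem}
The proof of $(2)\Rightarrow(1)$ in Theorem~\ref{thB} uses no hypothesis on
$\widehat R$, and it needs self-duality only for the rings $I:I$. For related
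characterizations of Arf rings by reflexive ideals, see
\cite[Theorem 3.4]{I2}.
\end{rem}

Below, $k$ is a field. The first example shows how the chain selects a summand.

\begin{ex}
Let $R=k[[t^4,t^6,t^9,t^{11}]]$. This is an Arf ring with
$A_1=k[[t^2,t^5]]$, $A_2=k[[t^2,t^3]]$ and $A_3=k[[t]]$. One can take
$c_1=t^4$, $c_2=t^6$ and $c_3=t^8$. If the least order of a value $f(u)$ on a
reflexive module is $0$, $4$, $6$ or $8$, the proof splits off $R$, $A_1$,
$A_2$ or $A_3$, respectively.
\end{ex}

The next ring has modules without a rank and may lack principal reductions.
Neither feature requires separate treatment in our proof.

\begin{ex}
Let $R=k[[x,y,z]]/(xy,yz,zx)$, with maximal ideal $\m$. Its proper regular
integrally closed ideals are the ideals $(x^i,y^j,z^l)$ with $i,j,l>0$. They
are principal over $A_1=k[[x]]\times k[[y]]\times k[[z]]$, so $R$ is Arf. Here
$c_n=(x+y+z)^n$ and $c_nA_n=\m^n$. The indecomposable reflexive modules are
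$R$, $k[[x]]$, $k[[y]]$ and $k[[z]]$, and the last three have non-regular trace
ideals. If $k=\mathbb F_2$, the regular ideal $(x+y,y+z)$ has no principal
reduction.
\end{ex}

Reducedness enters the proof of Theorem~\ref{thA} only through the equality
$\bigcap_n c_nA_n=0$, and it cannot be dropped.

\begin{ex}
The ring $R=k[[x,y]]/(y^2)$ has multiplicity two, so it is Arf. Here
$A_n=R[y/x^n]$, $c_n=x^n$ and $c_nA_n=(x^n,y)$. The indecomposable reflexive
module $R/(y)$ has trace $(y)=\bigcap_n c_nA_n$. It is not faithful, so it is
isomorphic to none of the local rings $A_n$.
\end{ex}

\end{document}
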